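\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Diplo-simplices minimize harmonic energy in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
This note shows that, for all sufficiently large $d$, the vertices of a regular simplex together with their antipodes form the unique minimizer of harmonic energy among configurations of $2d+2$ points on the unit sphere in $\mathbb{R}^d$. This confirms a conjecture of Ballinger, Blekherman, Cohn, Giansiracusa, Kelly, and Sch\"urmann in all but finitely many dimensions.
\end{abstract}

\section{Introduction}

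The \textit{Riesz $s$-energy} of a finite set $X\subset\mathbb{S}^{d-1}$ is $\sum_{x\neq y}|x-y|^{-s}$. For $s=d-2$ it is called \textit{harmonic energy}, and minimizing it for a given number of points is the $d$-dimensional form of Thomson's problem. Cohn and Kumar \cite{coh07} proved that simplices, cross-polytopes, and several exceptional configurations are universally optimal, so they minimize all Riesz energies at once. Few other minimizers are known. Examples are five points in $\mathbb{S}^2$ for harmonic energy \cite{sch13} and $d+2$ points in $\mathbb{S}^{d-1}$ for logarithmic energy \cite{dra23}.

The \textit{diplo-simplex} $D_d\subset\mathbb{S}^{d-1}$ consists of the $d+1$ vertices of a regular simplex and their antipodes. After an extensive computer search, Ballinger, Blekherman, Cohn, Giansiracusa, Kelly, and Sch\"urmann \cite{bal09} conjectured that $D_d$ minimizes harmonic energy for all $d\geq 6$, although it is not universally optimal. Apart from known universal optima and their parameter-mates, it is the only infinite family of balanced harmonic optima with more than $2d$ points that their search suggested. Among antipodal configurations, its optimality follows from the Welch bound \cite{wel74} and convexity. We are not aware of a proof of the conjecture itself in any dimension.

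Our starting point is Glazyrin's solution of the kissing number problem in dimension three \cite{gla20}, which simplifies the method of Musin \cite{mus06,mus08}. There the auxiliary polynomial of the linear programming bound has the wrong sign near $-1$, and for each point $x$ the resulting excess is controlled by examining the few points that fit in a cap around $-x$. We carry this idea over to energy minimization. The row estimate in Lemma \ref{lem:cap} is a version of those that Pfender \cite{pfe07} and Balla \cite{bal23} used for spherical codes. Linear dependences among nearly orthogonal vectors were exploited earlier by Bukh and Cox \cite{buk20}.

\begin{theorem}\label{thm:main}
There are $d_0$ and $\varepsilon>0$ such that, for $d\geq d_0$ and $|s-d|\leq\varepsilon d$, the diplo-simplex is the unique minimizer, up to isometry, of the Riesz $s$-energy among sets of $2d+2$ points in $\mathbb{S}^{d-1}$. In particular, it is the unique minimizer of harmonic energy for all sufficiently large $d$.
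\end{theorem}

We do not compute $d_0$, and the conjecture remains open for $6\leq d<d_0$.

The linear programming method for codes \cite{del77} and for energy \cite{yud93,coh07} rests on the positive definiteness of Gegenbauer polynomials. Only $G_1^{(d)}(t)=t$ and $G_2^{(d)}(t)=\frac{dt^2-1}{d-1}$ are needed here, and we state their positivity for vectors of arbitrary length.

\begin{proposition}\cite{del77,wel74}\label{prop:lp}
For any $x_1,\ldots,x_N\in\mathbb{R}^d$,
$$\sum_{i,j}\ip{x_i}{x_j}\geq 0,\qquad \sum_{i,j}\ip{x_i}{x_j}^2\geq\frac1d\Big(\sum_i|x_i|^2\Big)^2.$$
\end{proposition}

\section{A proof of Theorem \ref{thm:main}}

Let $m=d+1$, $N=2m$, $p=s/2$, and $U(t)=(1-t)^{-p}$. Up to a constant factor, the energy is $E(X)=\sum_{x\neq y}U(\ip xy)$, the sum being over ordered pairs. It suffices to consider a sequence of $N$-point sets $X\subset\mathbb{S}^{d-1}$ with $d\to\infty$, $p/d\to1/2$, and $E(X)\leq E(D_d)$, and to show that all but finitely many of them are diplo-simplices. Asymptotic notation refers to this sequence, and $d$ is always assumed large. We write
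$$\lambda=\sinh\tfrac12\approx0.521095,\qquad \mu=\cosh\tfrac12\approx1.127626.$$

The function $V(y)=U(y/d)$ has positive Taylor coefficients and converges to $e^{y/2}$, with all derivatives, uniformly on bounded sets. The auxiliary polynomial is $f(t)=f_0+f_1\,dt+f_2\,(d^2t^2-1)$, where
$$f_0=\frac{V(1)+V(-1)}2\to\mu,\qquad f_1=\frac{V'(1)+V'(-1)}2\to\frac\mu2,\qquad f_2=\frac{V'(1)-V'(-1)}4\to\frac\lambda4.$$
The inner products in $D_d$ are $-1$ and $\pm1/d$, and
\begin{equation}\label{eq:diplo}
E(D_d)=N\,U(-1)+4md\,f_0=(\mu+o(1))N^2.
\end{equation}
The even part of $f$ touches the even part of $U$ at $\pm1/d$. However, the usual condition $f\leq U$ fails, and it fails worst at $-1$, where $f$ has order $d^2$ and $U$ is exponentially small. We will show that the cap around each $-x$ contains exactly one point of $X$. The contribution of the caps can then be computed, and the remaining terms can be compared with $f$ in groups of four.

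Since $U(t)\geq e^{pt}$, we get from \eqref{eq:diplo} that
\begin{equation}\label{eq:exp}
\sum_{x\neq y}e^{p\ip xy}\leq 2N^2.
\end{equation}
Hence all inner products of distinct points are at most $\alpha=\ln(2N^2)/p=O(\ln d/d)$. Writing $t_+=\max(t,0)$ and using $y_+^2\leq2e^y$, we also get $\sum_{x\neq y}\ip xy_+^2=O(1)$.

\subsection{Points in the cap}

For $x\in X$, the cap with center $-x$ and angular radius $\pi/6$ contains at most one point of $X$, because two such points would have inner product at least $1/2>\alpha$. The next lemma shows that most of these caps are occupied. We use $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

\begin{lemma}\label{lem:cap}
Let $x_1,\ldots,x_{2m}$ be unit vectors in $\mathbb{R}^m$ with Gram matrix $A$. Let $q\geq 0$ and $\tau_i$ be given by $q^2=\sum_{i\neq j}\ip{x_i}{x_j}_+^2$ and $\tau_i=\max_{j}(-\ip{x_i}{x_j})_+$. Then $\|A\|\leq2(1+q)$ and
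$$\sum_i(1-\tau_i)\leq243\,q^2(1+q)^4.$$
\end{lemma}

\begin{proof}
Write $A=I+P-M$, where $P$ and $M$ are the entrywise positive and negative parts of $A-I$. Put $L=1+q$. The norm of the nonnegative matrix $M$ is its largest eigenvalue, and $M\preceq I+P$. Thus $\|M\|\leq L$, and both $\|A\|$ and $\|I-A\|$ are at most $2L$.

Let $S_i=\sum_jM_{ij}^2$, and let $\gamma_1,\ldots,\gamma_m$ be the eigenvalues of $\sum_i x_ix_i^T$. Their sum is $2m$. The slack in the second inequality of Proposition \ref{prop:lp} is
$$D=\|A\|_F^2-4m=\sum_k(\gamma_k-2)^2=q^2+\sum_i(S_i-1).$$
Put $R=\|M^2-I\|_F$. We have $M^2-I=(A^2-2A)+(I-A)P+PM$ and $\|A^2-2A\|_F^2=\sum_k\gamma_k^2(\gamma_k-2)^2\leq4L^2D$. Therefore $R\leq2L\sqrt D+3Lq$.

Now fix $i$. The vector $\sum_jM_{ij}x_j$ has inner product $-S_i$ with $x_i$, so
$$S_i^2\leq\Big|\sum_jM_{ij}x_j\Big|^2\leq S_i+\sum_{j,k}M_{ij}M_{ik}P_{jk}.$$
We use $S_i-1\leq S_i^2-S_i$ and sum over $i$. As $P$ has zero diagonal,
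$$D\leq q^2+\operatorname{tr}\big((M^2-I)P\big)\leq q^2+qR\leq2Lq\sqrt D+4L^2q^2.$$
It follows that $\sqrt D\leq4Lq$ and $R\leq11L^2q$.

For $j\neq k$ we have $(M^2)_{jk}^2\geq\sum_iM_{ij}^2M_{ik}^2$, and $\sum_jM_{ij}^4\leq\tau_i^2S_i$. Hence
$$R^2\geq\sum_i\big[(S_i-1)^2+S_i(S_i-\tau_i^2)\big]\geq\frac12\sum_i(S_i-\tau_i^2).$$
The last step uses the second summand if $S_i\geq1/2$ and the first one otherwise. Finally,
\[
\sum_i(1-\tau_i)\leq\sum_i(1-\tau_i^2)=\sum_i(S_i-\tau_i^2)+q^2-D\leq2R^2+q^2\leq243L^4q^2.\qedhere
\]
\end{proof}

We apply the lemma to $X\subset\mathbb{R}^d\subset\mathbb{R}^m$, for which $q=O(1)$. Call a pair of points of $X$ \textit{good} if its inner product is at most $-1+2d^{-2/3}$. Good pairs are disjoint, since each cap holds at most one point. By the lemma, the set $Z$ of points in no good pair has size $O(d^{2/3})$. There are $k=m-|Z|/2$ good pairs, and we write them as $b_i\pm a_i$, where
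$$\ip{a_i}{b_i}=0,\qquad |b_i|^2=\delta_i\leq d^{-2/3},\qquad|a_i|^2=1-\delta_i.$$

\subsection{Every cap is occupied}

To improve on this, we bound $E(X)$ from below to leading order and examine the case of near equality. For $u\geq0$, let
$$w(u)=\mu+0.15\,(u^{3/2}-1),\qquad \psi(u)=u\ln u-u\quad(\psi(0)=0),$$
$$\Gamma(u)=\frac\lambda2-\mu+\frac\lambda4(u^2-1)-\frac{\psi(w(u)+\lambda u)+\psi(w(u)-\lambda u)}2.$$

\begin{lemma}\label{lem:one}
For all $u\geq0$, $w(u)>\lambda u$. Moreover, $\Gamma(1)=0$, $\Gamma(u)>0$ for $u\neq1$, and $\Gamma(u)\to\infty$ as $u\to\infty$.
\end{lemma}

\begin{proof}
The minimum of $w(u)-\lambda u$ is attained at $\sqrt u=\lambda/0.225$ and equals $\mu-0.15-\lambda^3/(3\cdot0.225^2)>0.04$. Since $w(1)\pm\lambda=e^{\pm1/2}$, we have $\Gamma(1)=0$.

For $u\geq4$, convexity gives $\psi(w+\lambda u)+\psi(w-\lambda u)\leq\psi(2w)+\psi(0)$. So $\Gamma\geq\Gamma_1$, where $\Gamma_1=\frac\lambda2-\mu+\frac\lambda4(u^2-1)-w\ln(2w)+w$. Here $\Gamma_1(4)>0.06$. Also $2w\leq u^{3/2}$, so $\ln(2w)\leq3\sqrt u/e$ and
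$$\Gamma_1'(u)=\tfrac\lambda2u-0.225\sqrt u\,\ln(2w)\geq\big(\tfrac\lambda2-\tfrac{0.675}e\big)u>0.01u.$$

For $u\leq4$, put $\theta=\arsinh(\lambda u)$, $g=\cosh\theta=\sqrt{1+\lambda^2u^2}$, and $\Delta=w-g$. Then $w\pm\lambda u=e^{\pm\theta}+\Delta$. The inequality $\psi(y+\Delta)\leq\psi(y)+\Delta\ln y+\Delta^2/y$ gives
$$\Gamma\geq F-g\Delta^2,\qquad\text{where}\quad F(u)=\tfrac\lambda2-\mu+\tfrac\lambda4(u^2-1)-\lambda u\theta+g.$$
We have $F(1)=F'(1)=0$, and $F'(u)=\lambda(u/2-\arsinh(\lambda u))$ is convex. Hence $F(u)/(u-1)^2$ is nondecreasing. It equals $1-\mu+\lambda/4>0.0026$ at $u=0$, and its limit at $u=1$ is $\frac\lambda2(\frac12-\frac\lambda\mu)>0.0098$.

Since $\Delta(1)=0$, the ratio $\Delta(u)/(u-1)$ is the mean of $\Delta'$ over the segment between $1$ and $u$. From $g^2\geq2\lambda u$ we get
$$\Delta'(u)=0.225\sqrt u-\lambda^2u/g\geq-0.041\sqrt u.$$

On $[0,1]$ we have $g\leq\mu$, so $\Delta'\leq0.225\sqrt u-0.24u$. This bound is concave, and it is below $0.04$ on $[1/2,1]$, which contains the midpoint of the segment. Thus $|\Delta|\leq0.041(1-u)$ and $g\Delta^2\leq0.002(u-1)^2$.

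On $[1,4]$ we have $\Delta'\leq0$, because $\lambda^4u-0.225^2(1+\lambda^2u^2)$ is concave and positive at both endpoints. The mean of the square root over $[1,u]$ is at most $14/9$, and $g<2.32$. Thus $g\Delta^2\leq2.32\,(0.041\cdot\frac{14}9)^2(u-1)^2\leq0.0095(u-1)^2$.

In both cases $\Gamma(u)>0$ for $u\neq1$.
\end{proof}

We first choose a well-conditioned half of $Z$. Let $P_Z,M_Z$ be the submatrices of $P,M$ indexed by $Z$. Then $\|P_Z\|\leq\alpha|Z|=o(1)$, so $\|M_Z\|\leq1+o(1)$ as in Lemma \ref{lem:cap}. The vector $\omega=(\frac32I-M_Z)^{-1}\mathbf1$ is therefore positive, and $M_Z\omega\leq\frac32\omega$. Split $Z$ into two parts so as to maximize the sum of $\omega_x\omega_yM_{xy}$ over pairs lying in different parts, and let $Y$ be the larger part. Moving one point cannot increase this sum, so $\sum_{y\in Y}M_{xy}\omega_y\leq\frac34\omega_x$ for all $x\in Y$. Hence $\|M_Y\|\leq3/4$, and all eigenvalues of the Gram matrix of $Y$ are at least $1/5$.

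The set $Y$ is linearly independent and $k+|Y|\geq d+1$. So there is a relation
$$v=\sum_{i=1}^kz_ia_i=\sum_{x\in Y}\zeta_x\,x,\qquad\sum_{i=1}^k z_i^2=k,$$
where $v=0$ if $Y$ is empty. Changing the signs of the $a_i$, we assume $z_i\geq0$. By Lemma \ref{lem:cap}, $|v|^2\leq\|A\|k/2=O(d)$. We claim that
\begin{equation}\label{eq:T}
T:=\sum_{i,j}w(z_iz_j)\ip{b_i}{b_j}\geq\lambda|v|^2-o(d).
\end{equation}
Indeed, $T=(\mu-0.15)|\sum_i b_i|^2+0.15|\sum_i z_i^{3/2}b_i|^2\geq0$, so we may assume $v\neq0$. Let $\ell=\sum|\zeta_x|$, $\xi=\sum|\zeta_x|x$, and $h_i=|\ip{a_i}v|$. Then $\ell^2\leq5|Z||v|^2$ and $|\xi|^2\leq|v|^2+2\alpha\ell^2=(1+o(1))|v|^2$.

For $x\in Y$, the two inequalities $\ip{b_i\pm a_i}x\leq\alpha$ give $|\ip{a_i}x|\leq\alpha-\ip{b_i}x$. Consequently $h_i\leq\alpha\ell-\ip{b_i}\xi$. Take either $\varphi_i=1$ or $\varphi_i=z_i^{3/2}$. In both cases $\sum\varphi_i\leq k$, and $k\alpha\ell=O(d^{1/3}\ln d)|v|$, so
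$$\sum_i\varphi_ih_i\leq|v|\Big((1+o(1))\Big|\sum_i\varphi_ib_i\Big|+o(\sqrt d)\Big).$$
On the other hand, $|v|^2\leq\sum z_ih_i$, and $w(u)>\lambda u$ implies
$$\lambda|v|^4\leq\sum_{i,j}w(z_iz_j)h_ih_j=(\mu-0.15)\Big(\sum_i h_i\Big)^2+0.15\Big(\sum_i z_i^{3/2}h_i\Big)^2.$$
Together these give $\sqrt\lambda\,|v|\leq(1+o(1))\sqrt T+o(\sqrt d)$, and \eqref{eq:T} follows because $|v|^2=O(d)$.

We now remove the diagonal terms from \eqref{eq:T}. They satisfy $\sum w(z_i^2)\delta_i\leq d^{-2/3}(\mu k+k^{3/2})=o(d)$ and $\sum z_i^2|a_i|^2=d+o(d)$. Therefore
\begin{equation}\label{eq:off}
\sum_{i\neq j}\big(w(z_iz_j)\ip{b_i}{b_j}-\lambda z_iz_j\ip{a_i}{a_j}\big)\geq\lambda d-o(d).
\end{equation}

Define signs $\sigma_x$ by $x=b_i+\sigma_xa_i$ for points in good pairs, and put $\sigma_x=1$ on $Z$. For $x$ in the $i$-th good pair and $y$ in the $j$-th one, $i\neq j$, let
$$W_{xy}=w(z_iz_j)-\lambda\sigma_x\sigma_yz_iz_j>0.$$
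Let $\sum'$ denote the sum over all such ordered pairs $(x,y)$; it has $(1+o(1))N^2$ terms. The left side of \eqref{eq:off} equals $\frac14\sum'W_{xy}\ip xy$, so
$${\sum}'\,W_{xy}\,p\ip xy\geq\big(\tfrac\lambda2-o(1)\big)N^2.$$
Since $\sum_{i\neq j}(z_i^2z_j^2-1)\leq k$, the definition of $\Gamma$ gives
$${\sum}'\,\psi(W_{xy})\leq\big(\tfrac\lambda2-\mu+o(1)\big)N^2-4\sum_{i\neq j}\Gamma(z_iz_j).$$
For $W>0$, put $B(c,W)=e^c-Wc+\psi(W)$. This equals $W(e^y-1-y)$ with $y=c-\ln W$, so it is nonnegative. We obtain
$$E(X)\geq{\sum}'\,e^{p\ip xy}\geq(\mu-o(1))N^2+4\sum_{i\neq j}\Gamma(z_iz_j)+{\sum}'\,B\big(p\ip xy,W_{xy}\big).$$
By \eqref{eq:diplo}, the last two sums are $o(N^2)$. Lemma \ref{lem:one} then shows that, for all but $o(N^2)$ pairs $(x,y)$, we have $z_iz_j=1+o(1)$, hence $W_{xy}=e^{-\sigma_x\sigma_y/2}+o(1)$, and hence $p\ip xy=-\sigma_x\sigma_y/2+o(1)$.

Consider the sum of $\big(p\ip xy+\frac pd\sigma_x\sigma_y\big)_+^2$ over all $x\neq y$, and fix $K\geq1$. By what was just shown, the terms with $p\ip xy\leq K$ contribute $o(N^2)$. By \eqref{eq:exp}, the other terms contribute at most $2(K+1)^2e^{-K}N^2$. Since $K$ is arbitrary,
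$$\sum_{x\neq y}\Big(\ip xy+\frac{\sigma_x\sigma_y}d\Big)_+^2=o(1).$$
This means that the unit vectors $\tilde x=(\sqrt d\,x,\sigma_x)/\sqrt{m}\in\mathbb{R}^m$ satisfy the assumptions of Lemma \ref{lem:cap} with $q=o(1)$. Since $1+\ip xy\leq\frac md(1+\ip{\tilde x}{\tilde y})$, the lemma yields
$$\sum_{x\in X}\ \min_{y\in X}\,(1+\ip xy)=o(1).$$
So every cap contains exactly one point. From now on we write the whole of $X$ as $m$ pairs $b_i\pm a_i$, with $\ip{a_i}{b_i}=0$, $|b_i|^2=\delta_i$, $|a_i|^2=1-\delta_i$, and
$$\delta:=\sum_{i=1}^m\delta_i=o(1).$$

\subsection{The exact bound}

The following lemma replaces the condition $f\leq U$ outside the caps.

\begin{lemma}\label{lem:four}
There are constants $\gamma\in(0,1/10]$ and $C$ such that, for all large $d$ and all real $a,b,\rho,\rho'$ for which the left side is defined,
$$\frac14\sum_{\sigma,\sigma'=\pm1}V(b+\sigma\sigma'a+\sigma\rho+\sigma'\rho')\geq f_0+f_1b+f_2(a^2-1)+\gamma(\rho^2+\rho'^2)-Cb^2.$$
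\end{lemma}

\begin{proof}
Let $\Phi$ be the left side and $r=(a^2+\rho^2+\rho'^2)^{1/2}$. The right side is at most $2+|b|+r^2-Cb^2$. Fix $K\geq6$ such that $e^{y/18}\geq4(2+y+y^2)$ for all $y\geq K$.

If $\max(|b|,r)>K$ and $|b|\geq r/6$, then $|b|\geq1$, and the right side is nonpositive for $C\geq39$.

If $\max(|b|,r)>K$ and $|b|<r/6$, then $r>K$. The four numbers $\sigma\sigma'a+\sigma\rho+\sigma'\rho'$ have mean $0$ and mean square $r^2$, so the largest of them is at least $r/3$. As $V(y)\geq e^{y/3}$ for $y\geq0$, we get $\Phi\geq\frac14e^{r/18}\geq2+r+r^2$.

It remains to treat $|b|,r\leq K$. The four arguments of $V$ are $b+a\pm(\rho+\rho')$ and $b-a\pm(\rho-\rho')$, and they lie in $[-3K,3K]$. On this interval $V''\geq2\gamma$ for some constant $\gamma\in(0,1/10]$. Hence
$$\Phi\geq\frac{V(b+a)+V(b-a)}2+\gamma(\rho^2+\rho'^2)\geq\frac{V(a)+V(-a)}2+b\,\frac{V'(a)+V'(-a)}2+\gamma(\rho^2+\rho'^2).$$
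The even part of $V$ is a power series in $a^2$ with positive coefficients, so
\begin{equation}\label{eq:even}
\frac{V(a)+V(-a)}2\geq f_0+f_2(a^2-1)+c\,(a^2-1)^2,\qquad c=\frac{V^{(4)}(0)}{24}\to\frac1{384}.
\end{equation}
Also, $|\frac12(V'(a)+V'(-a))-f_1|\leq C_1|a^2-1|$ for a constant $C_1$ depending only on $K$. We conclude by noting that $c(a^2-1)^2-C_1|b||a^2-1|\geq-C_1^2b^2/(4c)$.
\end{proof}

Let
$$\Sigma_a=\sum_{i\ne j}\ip{a_i}{a_j}^2,\qquad\Sigma_b=\sum_{i\ne j}\ip{b_i}{b_j}^2\leq\delta^2,\qquad\Sigma_\rho=\sum_{i\ne j}\big(\ip{a_i}{b_j}^2+\ip{b_i}{a_j}^2\big).$$
For each $i\neq j$ we apply Lemma \ref{lem:four} with $a=d\ip{a_i}{a_j}$, $b=d\ip{b_i}{b_j}$, $\rho=d\ip{a_i}{b_j}$, and $\rho'=d\ip{b_i}{a_j}$. The terms of the energy that come from the caps add up to at least $N\,U(-1)$, and $\sum_{i\neq j}\ip{b_i}{b_j}\geq-\delta$ by Proposition \ref{prop:lp}. Comparing with \eqref{eq:diplo}, we find
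\begin{equation}\label{eq:diff}
\frac{E(X)-E(D_d)}{4d^2}\geq f_2\Big(\Sigma_a-\frac md\Big)+\gamma\Sigma_\rho-\frac{f_1\delta}d-C\delta^2.
\end{equation}

We use the second inequality of Proposition \ref{prop:lp} twice. For the vectors $a_i$, it reads $\Sigma_a+\sum(1-\delta_i)^2\geq(m-\delta)^2/d$, which gives
\begin{equation}\label{eq:w1}
\Sigma_a-\frac md\geq-\frac{2\delta}d-\delta^2.
\end{equation}
For the set $X$, the caps contribute exactly $2\sum(1-2\delta_i)^2$ to the sum of squares. Thus $2m+2\sum(1-2\delta_i)^2+4(\Sigma_a+\Sigma_b+\Sigma_\rho)\geq4m^2/d$, which gives
\begin{equation}\label{eq:w2}
\Sigma_a+\Sigma_\rho-\frac md\geq2\delta-3\delta^2.
\end{equation}
Note that $f_2>1/10\geq\gamma$. We multiply \eqref{eq:w1} by $f_2-\gamma$ and \eqref{eq:w2} by $\gamma$, and substitute in \eqref{eq:diff}:
$$0\geq\frac{E(X)-E(D_d)}{4d^2}\geq\delta\,\big(2\gamma-O(1/d)-O(\delta)\big).$$
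Since $\delta=o(1)$, this forces $\delta=0$. So $X=\{\pm a_1,\ldots,\pm a_m\}$.

Now \eqref{eq:even} and \eqref{eq:w1} give $0\geq E(X)-E(D_d)\geq4c\sum_{i\neq j}(d^2\ip{a_i}{a_j}^2-1)^2$. Hence $|\ip{a_i}{a_j}|=1/d$ for all $i\neq j$. Take a nontrivial relation $\sum y_ia_i=0$, and change the signs of the $a_i$ so that all $y_i\geq0$. Then
$$\sum_iy_i^2=-\sum_{i\neq j}y_iy_j\ip{a_i}{a_j}\leq\frac1d\Big(\Big(\sum_iy_i\Big)^2-\sum_iy_i^2\Big)\leq\sum_iy_i^2.$$
Equality in the last step makes all $y_i$ equal. Equality in the middle step then gives $\ip{a_i}{a_j}=-1/d$ for all $i\neq j$. Therefore the $a_i$ are the vertices of a regular simplex, and $X$ is a diplo-simplex. \qed

\begin{remark}
For a single value of $u$, the best choice of $w(u)$ in the definition of $\Gamma$ is $\sqrt{1+\lambda^2u^2}$. The proof, however, needs the matrix $(w(z_iz_j))$ to be positive semidefinite, so we approximated this function by a positive combination of two powers of $u$. The exponent $3/2$ and the coefficient $0.15$ are large enough to keep $w(u)$ above $\lambda u$ and small enough to keep $\Gamma$ positive for large $u$. This choice is tuned to $s/d\to1$, and we make no claim about other ranges of $s$.
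\end{remark}

\end{document}
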